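\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\TNS}{TNS^\infty_{\mathrm{vol}}(k,M)}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\jet}{jet}

\begin{document}

\title[Partially hyperbolic abelian actions with arbitrary center]{On conservative totally non-symplectic partially hyperbolic actions with arbitrary center}
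\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study volume preserving, totally partially hyperbolic, totally non-symplectic $\ZZ^k$-actions on closed manifolds. With no hypothesis on the manifold or on the center distribution, we prove that the center distribution is $C^\infty$ and integrable, and that the same holds for the sum of the stable and unstable distributions. We then show that on the universal cover the action is smoothly a product of affine maps of a nilpotent Lie group and diffeomorphisms of a center leaf, as soon as one of the following holds: the action is asymptotically conformal on its coarse Lyapunov distributions, its derivative grows sublinearly along the center, or the center foliation is uniformly compact. In particular the Cartan actions in this class have this form whatever their center is.
\end{abstract}

\maketitle

\section{Introduction}

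The Katok--Spatzier conjecture predicts that an irreducible Anosov action of $\ZZ^k$, $k\geq2$, is smoothly conjugate to an algebraic one. It has been established on nilmanifolds \cite{FKS,RW}, for totally Cartan actions \cite{SV}, and for totally non-symplectic (TNS) actions under non-resonance, joint integrability or pinching hypotheses \cite{DX2}. This paper concerns the corresponding problem for partially hyperbolic actions. Here the action as a whole need not be algebraic, because one may multiply it by any action with zero exponents. The most one can ask is that the hyperbolic directions be algebraic and split off smoothly from the center.

The difficulty lies in the center distribution. A priori it is only H\"older continuous, it need not be integrable, and a center foliation may be pathological, that is, fail to be absolutely continuous. Damjanovi\'c and Xu \cite{DX1} obtained the first global result. They showed that a conservative higher rank action, all of whose non-trivial elements are partially hyperbolic, is essentially a product over a linear Anosov action, provided that all of the following hold: the action is full (a strong form of TNS), it is uniformly quasiconformal on the coarse Lyapunov distributions, it is bunched, the center leaves are compact with trivial holonomy, and the center foliation is not pathological. They asked whether pathological center foliations occur in higher rank. Later results treat actions near or over a given algebraic model \cite{DWX,Sa}, or assume a strong form of accessibility together with invariant conformal structures \cite{DSVX}.

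We keep volume preservation, total partial hyperbolicity and the TNS condition, and obtain the following. The terms are defined in Section \ref{sec:setting}.

\begin{maintheorem}\label{main:intro}
The center distribution of a $C^\infty$ conservative totally partially hyperbolic TNS action on a closed manifold is tangent to a $C^\infty$ foliation. Suppose in addition that the action is Cartan, or isometric along the center, or that this foliation is uniformly compact. Then on the universal cover the action is smoothly a product of affine maps of a nilpotent Lie group and diffeomorphisms of a center leaf.
\end{maintheorem}

The first assertion rules out pathological center foliations in this class. It involves no assumption of compactness, dynamical coherence, quasiconformality or ergodicity. In the second assertion the center leaves may be non-compact and of any dimension. When they are uniformly compact, it removes fullness, quasiconformality, bunching and the non-pathology hypothesis from \cite[Theorem 3]{DX1}, and it allows resonances and Jordan blocks.

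The main step is a smoothness theorem for H\"older invariant sections along a coarse Lyapunov foliation (Proposition \ref{prop:main}). Following Katok and Spatzier \cite{KS97}, we deduce smoothness from the existence of a transitive Lie group of symmetries of a leaf. They obtain the symmetries as limits of isometric returns along a Weyl chamber wall. In our setting the wall need not act by isometries, nor transitively. We get the symmetries from a count instead. Since the center has zero exponents, the section has only subexponentially many different shapes on a leaf over $n$ consecutive scales, and an entropy inequality then forces it to look the same near almost all points. This may be seen as a quantitative substitute for the $\pi$-partition argument of \cite{KS96}. Averaging entropy over scales is a familiar device, see for instance \cite{Ho}. The finite dimensional spaces in which we count are a linear version of non-stationary normal forms \cite{GK,KSa}. The final passage through an invariant connection follows \cite{BL,DX1,DX2}.

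\section{Setting and statements}\label{sec:setting}

\subsection{Definition of the class $\TNS$}
Let $M$ be a closed connected manifold and let $\al:\ZZ^k\to\Diff^\infty(M)$ preserve a smooth volume $\mu$, not necessarily ergodic. A diffeomorphism is \emph{partially hyperbolic} with splitting $E^s\oplus E^c\oplus E^u$ if this splitting is continuous and invariant, and some positive iterate $g$ satisfies
\[
\|Dg\,v^s\|<\min(1,\|Dg\,v^c\|),\qquad \max(1,\|Dg\,v^c\|)<\|Dg\,v^u\|
\]
for all unit vectors $v^*\in E^*(x)$, $x\in M$.

\begin{definition}\label{def:TNS}
We call $\al$ \emph{totally partially hyperbolic and totally non-symplectic}, and write $\al\in\TNS$, if there are a continuous invariant splitting
\[
TM=E^c\oplus E^1\oplus\dots\oplus E^\ell,\qquad \ell\geq2,\quad E^i\neq0,
\]
and pairwise linearly independent functionals $\chi_1,\dots,\chi_\ell$ on $\RR^k$ with the following property. For each \emph{regular} $a\in\ZZ^k$, meaning that $\chi_i(a)\neq0$ for all $i$, the map $\al(a)$ is partially hyperbolic with center $E^c$ and
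\[
E^s_a=\bigoplus_{\chi_i(a)<0}E^i,\qquad E^u_a=\bigoplus_{\chi_i(a)>0}E^i.
\]
\end{definition}

We define $E^s_a$ and $E^u_a$ by these formulas for every $a\in\RR^k$, and put $E=\bigoplus_iE^i$. The $E^i$ are the \emph{coarse Lyapunov distributions} and the $\ker\chi_i$ are the \emph{walls}. The action is \emph{Cartan} if each $E^i$ is a line field.

\begin{remark}
Suppose that $\mu$ is ergodic, that all non-trivial elements are partially hyperbolic with a common center, and that no two Lyapunov functionals of $\mu$ on $E^s\oplus E^u$ are negatively proportional. Then $\al\in\TNS$. Indeed, the projections onto the stable bundles of different elements commute. Their products give a continuous splitting which agrees with the coarse Lyapunov splitting almost everywhere, so the formulas for $E^s_a,E^u_a$ hold everywhere. By \cite[Lemma 7.1]{DX1}, this covers the actions of \cite[Theorems 3--5]{DX1}.
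\end{remark}

\subsection{Additional conditions and examples}
For the classification we need \emph{one} of the following conditions.
\begin{itemize}
\item[(A)] Every ergodic $\al$-invariant measure has a single Lyapunov functional on each $E^i$.
\item[(B)] $\sup_x\|D\al(a)|_{E^c(x)}\|=o(|a|)$ as $|a|\to\infty$.
\item[(C)] $E^c$ is tangent to a \emph{uniformly compact} foliation: all leaves are compact and have finite holonomy.
\end{itemize}
Condition (A) says nothing about the center. It holds for Cartan actions, and more generally if for each $i$ some regular element is uniformly quasiconformal on $E^i$.

TNS actions by automorphisms of tori and nilmanifolds belong to $\TNS$, and their center leaves may be dense. So do their products with any conservative action whose exponents vanish for all invariant measures. For a different example, let $\Phi$ be the suspension $\RR^2$-action, on a manifold $X$, of a linear Cartan $\ZZ^2$-action on $\TT^3$, and let $\tau>0$ be a non-constant smooth function on $\TT^1$. Then
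\[
\al(a)(x,y)=(\Phi(\tau(y)a)x,\,y)
\]
is an action on $X\times\TT^1$ in our class which satisfies (A). Its Lyapunov functionals depend on the invariant measure. This does not happen for TNS Anosov $\ZZ^k$-actions \cite{DX2}.

\subsection{Regularity of the center}
\begin{maintheorem}\label{main:center}
If $\al\in\TNS$, then $E^c$ and $E$ are $C^\infty$ integrable distributions.
\end{maintheorem}

\subsection{Global rigidity}
For a simply connected nilpotent Lie group $N$, let $\Aff(N)$ be the group generated by left translations and automorphisms.

\begin{maintheorem}\label{main:product}
Suppose that $\al\in\TNS$ satisfies one of (A), (B), (C). Then there are a simply connected nilpotent Lie group $N$, a manifold $Y$, and a $C^\infty$ diffeomorphism from the universal cover $\widetilde M$ onto $N\times Y$ under which
\begin{enumerate}
\item $E$ and $E^c$ are tangent to the first and second factor respectively, and each $E^i$ is a left invariant distribution on $N$;
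\item all deck transformations, and all lifts of the maps $\al(a)$, belong to $\Aff(N)\times\Diff^\infty(Y)$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
We do not know whether Theorem \ref{main:product} holds when all of (A), (B), (C) fail. We do not treat negatively proportional exponents. Also, \cite[Theorems 1 and 2]{DX1} need only one partially hyperbolic element in each Weyl chamber, and in that generality they are not contained in our results.
\end{remark}

\subsection{Compact center foliations and Anosov actions}
\begin{maintheorem}\label{main:compact}
Suppose that $\al\in\TNS$ satisfies (C). Then the center foliation of a finite cover of $M$ is a $C^\infty$ fibration over a nilmanifold. A finite index subgroup of $\ZZ^k$ lifts to this cover and induces an affine Anosov action on the base. The bundle and the action become products over the universal cover of the base.
\end{maintheorem}

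\begin{maintheorem}\label{main:anosov}
Consider a locally free $C^\infty$ action of $\RR^m\times\ZZ^{k-m}$ whose restriction to $\ZZ^k$ is in $\TNS$, with $E^c$ tangent to the $\RR^m$-orbits. Then $M$ is diffeomorphic to $\Gamma\backslash(N\times\RR^m)$ with $\Gamma\subset\Aff(N)\times\RR^m$. The action is induced by elements of $\Aff(N)\times\RR^m$, and $\RR^m$ acts by translations of the second factor.
\end{maintheorem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects growth estimates and facts about invariant foliations. Section \ref{sec:sections} contains the smoothness result for invariant sections. Theorems \ref{main:center} and \ref{main:product} are proved in Sections \ref{sec:center} and \ref{sec:product}, and the remaining theorems in Section \ref{sec:rest}.

\section{Preliminaries}\label{sec:prelim}

From now on $\al\in\TNS$. By the \emph{exponents} of a linear extension of $\al$ we mean its Lyapunov functionals for all ergodic $\al$-invariant measures.

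\subsection{Lyapunov exponents and growth}
\begin{lemma}\label{lem:exp}
The exponents on $E^i$ have the form $t\chi_i$, with $t$ in a fixed compact subset of $(0,\infty)$. The exponents on $E^c$ vanish.
\end{lemma}
\begin{proof}
An exponent on $E^i$ has the sign of $\chi_i$ at every regular integer point, so it equals $t\chi_i$ with $t>0$. The uniform hyperbolicity of one element bounds $t$ from both sides. An exponent $\kappa$ on $E^c$ satisfies $\kappa\leq t\chi_i$ on $\{\chi_i>0\}$, hence vanishes on $\ker\chi_i$. Two distinct walls span $\RR^k$, so $\kappa=0$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $F$ be a continuous linear extension of $\al$, and let $q(a)$ be the supremum of $\kappa(a)$ over its exponents $\kappa$. Then $\|\al(a)|_F\|\leq C_\eps e^{q(a)+\eps|a|}$ for all $\eps>0$ and $a\in\ZZ^k$.
\end{lemma}
\begin{proof}
This is standard, cf.\ \cite{DX2}. For fixed $a$, the growth rate of $\sup_x\|\al(na)|_{F_x}\|$ is the top exponent of some $\al(a)$-invariant measure \cite{Sc}. The top exponent is affine and upper semicontinuous in the measure, and unchanged by translating the measure by $\al$. Averaging over $\ZZ^k$ shows that the rate is at most $q(a)$. Now approximate an arbitrary $a$, up to a small multiple of $|a|$, by a multiple of one of finitely many integer vectors.
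\end{proof}

\begin{lemma}\label{lem:res}
Let $T$ be a continuous invariant multilinear bundle map. For $\mu$-a.e.\ $x$, if $v_1,\dots,v_p$ are Oseledets vectors at $x$ with functionals $\kappa_1,\dots,\kappa_p$, then $T(v_1,\dots,v_p)$ is zero or an Oseledets vector with functional $\kappa_1+\dots+\kappa_p$.
\end{lemma}
\begin{proof}
Since $T$ is bounded and invariant, the functional $\kappa$ of a non-zero component satisfies $\kappa(a)\leq\sum\kappa_j(a)$ for all $a$. Apply this to $\pm a$.
\end{proof}

\subsection{Invariant foliations and sections}\label{sub:fol}
An object is \emph{uniformly smooth along} a foliation if its derivatives of every order along the leaves exist and are bounded. If it is also H\"older, these derivatives are H\"older by interpolation.

Call a non-empty set $I\subset\{1,\dots,\ell\}$ \emph{admissible} if it is an intersection of sets $\{i:\chi_i(a)<0\}$ with $a$ regular. Then $E^I=\bigoplus_{i\in I}E^i$ is H\"older and uniquely integrable. Its integral foliation $W^I$ has uniformly $C^\infty$ leaves, and the local leaves depend H\"older continuously on the point. The bundle $E^c$ is H\"older too. See \cite{HPS,PSW} and \cite[Section 2]{KSp}. Singletons are admissible, and we write $W^i$, $W^s_a$, $W^u_a$ as usual.

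We use the $C^r$ section theorem \cite{HPS} in the following form. Let $\mathcal F$ be an invariant foliation with uniformly smooth leaves. Let $s$ be a continuous invariant section of a bundle on which $\al$ acts, the bundle and the action being uniformly smooth along $\mathcal F$. If $\al(a)$ contracts the fibers near $s$ by a factor $\vartheta<1$ and
\begin{equation}\label{eq:section}
\vartheta\,\|D\al(-a)|_{T\mathcal F}\|^r<1,
\end{equation}
then $s$ is uniformly $C^r$ along $\mathcal F$.

\begin{lemma}\label{lem:wall}
Let $w\in\ker\chi_i$ and let $TM=\bigoplus F_p$ be a continuous invariant splitting. Suppose that the values at $w$ of the exponents on the various $F_p$ lie in pairwise disjoint compact intervals. Then each $F_p$ is uniformly smooth along $W^i$. In particular, if $w$ lies on no other wall, this is true of $E^s_w$, $E^c\oplus E^i$ and $E^u_w$.
\end{lemma}
\begin{proof}
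Given $r$, take a large $a\in\ZZ^k$ with direction close to that of $w$. By Lemmas \ref{lem:exp} and \ref{lem:growth} the splitting is dominated for $\al(a)$. Moreover \eqref{eq:section} holds, for $a$ or $-a$, for the sums of the fastest or slowest bundles, viewed as sections of Grassmann bundles. Each $F_p$ is an intersection of two such sums.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $I$ be admissible, $i\in I$ and $|I|\geq2$. There is $j\in I\setminus\{i\}$ such that $I\setminus\{j\}$ is admissible and $W^{I\setminus\{j\}}$ is a $C^\infty$ foliation inside each leaf of $W^I$.
\end{lemma}
\begin{proof}
The cone $\{\chi_l<0\text{ for all }l\in I\}$ has at least two facets, so it has one in a wall $\ker\chi_j$ with $j\neq i$. A regular element just outside this facet shows that $I\setminus\{j\}$ is admissible. An element just inside contracts $W^I$, and contracts $E^{I\setminus\{j\}}$ faster than $E^j$. Apply \eqref{eq:section} to a large power of its inverse.
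\end{proof}

Thus $W^i$ is reached from a stable foliation by passing repeatedly to smooth subfoliations. We use three consequences.
\begin{itemize}
\item If $b$ is regular and $\chi_i(b)<0$, then almost every ergodic component of $(\al(b),\mu)$ has absolutely continuous conditional measures on $W^i$, since it has them on $W^s_b$.
\item Two points at distance at most $e^{Ln}$ in a leaf of $W^I$ are joined by $|I|$ paths in the foliations $W^i$, $i\in I$, of length $e^{O(n)}$. To see this, contract to a small scale and use the local product structures.
\item By Journ\'e's theorem \cite{Jo}, a function which is uniformly smooth along two transverse foliations with uniformly smooth leaves is smooth. Hence a function uniformly smooth along each $W^i$, $i\in I$, is uniformly smooth along $W^I$.
\end{itemize}

\subsection{Comparison of derivatives along leaves}
\begin{lemma}\label{lem:compare}
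Fix $L$ and $m\neq j$. If $z'\in W^m(z)$ is at leaf distance at most $e^{Ln}$ from $z$, and $|a|\leq Ln$, then the logarithms of the singular values of $D\al(a)|_{E^j}$ at $z$ and at $z'$ differ by $o(n)$, uniformly.
\end{lemma}
\begin{proof}
By H\"older continuity there is $K$ such that these logarithms differ by $O(1)$ at points which are $e^{-Kn}$-close. Since $\chi_m$ and $\chi_j$ are independent, we can choose $a'\in\ZZ^k$ with $|a'|=O(n)$ and $\chi_j(a')=O(1)$ such that $\al(a')z$ and $\al(a')z'$ are $e^{-Kn}$-close. Write $\al(a)=\al(-a')\al(a)\al(a')$. By Lemma \ref{lem:growth}, $D\al(\pm a')|_{E^j}$ has norm $e^{o(n)}$.
\end{proof}

\section{Smoothness of invariant sections}\label{sec:sections}

Fix $i$ and write $W=W^i$. Fix $w\in\ker\chi_i$ lying on no other wall. Choose a regular $b\in\ZZ^k$ with $\chi_i(b)<0$ and $\chi_l(b)\chi_l(w)>0$ for $l\neq i$, and put $f=\al(b)$. Then $f$ contracts $W$, and
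\begin{equation}\label{eq:TNS}
E^u_b=E^u_w.
\end{equation}
This identity is how the TNS condition enters. We write $B_R(x)$ for the ball of radius $R$ in $W(x)$, and scale the metric so that unit balls are small.

Let $F$ be a vector bundle with a linear extension of $\al$, both H\"older and uniformly smooth along $W$. In our applications $F$ is a subquotient of a tensor bundle, and we realize it as a subbundle by means of the metric. Call $x\in M$ \emph{neutral} for $F$ if for every $L$ we have
\begin{equation}\label{eq:neutral}
\|\al(a)|_{F_z}\|\leq e^{o(n)}
\end{equation}
uniformly over the following $a$ and $z$: $|a|\leq Ln$, $|\chi_i(a)|\leq L$, and $z$ is reached from a point $\al(a')x$, $|a'|\leq Ln$, by a path in $W^u_b$ followed by a path in $W$, both of length at most $e^{Ln}$. By Lemma \ref{lem:growth}, \emph{if all exponents of $F$ are real multiples of $\chi_i$, then every point is neutral}. The more general notion is needed only in Section \ref{sub:A}.

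\begin{prop}\label{prop:main}
Let $s$ be a H\"older $\al$-invariant section of $F$. Then $s$ is $C^\infty$ on $W(x)$ for $\mu$-almost every neutral $x$.
\end{prop}

It will be used together with the next lemma.

\begin{lemma}\label{lem:uniform}
If a continuous invariant section $s$ of $F$ is $C^\infty$ on $W(x)$ for $\mu$-a.e.\ $x$, then it is uniformly smooth along $W$.
\end{lemma}
\begin{proof}
Let $g$ be a power of $f$ with $\|Dg|_{E^i}\|\leq1/2$. Let $S_m(x)$ be the supremum over $B_1(x)$ of the $m$-th covariant derivative of $s$ along $W$. Differentiate $s=(g|_F)^{-1}\,s\circ g$. For large $m$ the coefficient of the top order term is at most $1/4$, so
\[
S_m(x)\leq\tfrac14S_m(gx)+C_m\|s\|_{C^{m-1}(B_1(gx))}\leq\tfrac12S_m(gx)+C'_m.
\]
The second inequality uses interpolation and the boundedness of $s$. Iterating along Poincar\'e returns to a set where $S_m$ is bounded gives $S_m\leq2C'_m$ almost everywhere. As $s$ is continuous and $\mu$ has full support, the bounds pass to all leaves by the Arzel\`a--Ascoli theorem.
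\end{proof}

We now prove Proposition \ref{prop:main}. Fix an ergodic component $\nu$ of $(f,\mu)$ which is carried by neutral points and has absolutely continuous conditional measures on $W$. Until the end of the section, ``almost every'' refers to $\nu$.

\subsection{Step 1: a finite dimensional space attached to a leaf}
Put $\hat F=\RR\oplus F$, with the trivial action on $\RR$, and let $f_*$ denote push-forward of sections of $\hat F$ from $W(x)$ to $W(fx)$. There is $\theta>0$ such that the derivatives of $f^n|_W$ of each order $m\geq1$ are $O(e^{-\theta n})$. Choose $\Lambda>0$ larger than the exponential growth rates of $Df^{\pm n}$ and of $f^{\pm n}|_F$. Fix $r\geq1$ with
\[
(r+1)\theta>3\Lambda.
\]
If a section $\psi$ has vanishing $r$-jet at $f^nx$, then the chain rule and Taylor's formula give
\begin{equation}\label{eq:flat}
\|f_*^{-n}\psi\|_{C^m(B_R(x))}\leq C_{m,R}\,e^{(\Lambda-(r+1)\theta)n}\,\|\psi\|_{C^{m+r+1}(B_1(f^nx))}
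\end{equation}
for $n\geq n_0(R)$. Indeed, a derivative of $\psi$ of order $p$ comes with $p$ derivatives of $f^n$, and for $p\leq r$ it is itself $O(e^{-(r+1-p)\theta n})$ on $f^nB_R(x)$. The derivatives of the linear factor $(f^n|_F)^{-1}$ are $O(e^{\Lambda n})$.

For a smooth section $\varphi$ of $\hat F$ over $W(x)$ define
\[
\deg\varphi=\inf\{\kappa:\ \|f^n_*\varphi\|_{C^m(B_1(f^nx))}=O(e^{\kappa n})\text{ for every }m\}.
\]
This does not depend on the choice of $x$ in its leaf. Let $P=P^0\oplus P^1$ be the space of sections of degree at most $\Lambda$, where $P^0$ consists of functions and $P^1$ of sections of $F$. It is filtered by degree; let $\gr P$ be the associated graded space. These spaces depend only on the leaf and are equivariant under $f_*$.

Let $J_x$ be the space of $r$-jets at $x$ of sections of $\hat F$ along $W$. Then $f_*$ is a continuous invertible cocycle on $J$. Let $J_x=\bigoplus_\kappa J^\kappa_x$ be its Oseledets splitting, indexed by real numbers $\kappa$. Call a function $K$ \emph{tempered} if $K(f^nx)\leq e^{o(|n|)}$ as $|n|\to\infty$ for a.e.\ $x$.

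\begin{lemma}\label{lem:P}
The following hold for a.e.\ $x$.
\begin{enumerate}
\item The $r$-jet map $\jet_x$ is an isomorphism of filtered spaces from $P$ onto $\bigoplus_{\kappa\leq\Lambda}J^\kappa_x$. The norm of its inverse, as a map into $C^m(B_R(x))$, is tempered for all $m,R$.
\item The evaluation map $\ev:W(x)\to(P^0)^*$ is a proper smooth embedding, and evaluation $P^1\to F_z$ is onto for every $z\in W(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The exponent of $\jet_x\varphi$ is at most $\deg\varphi$. If $\varphi\in P$ and $\jet_x\varphi=0$, then \eqref{eq:flat} applied to $f^n_*\varphi$ gives $\varphi=0$. Conversely, let $v\in J^\kappa_x$ with $\kappa\leq\Lambda$. Choose sections $p_n$ supported in $B_1(f^nx)$, with jet $f^n_*v$ at $f^nx$ and $\|p_n\|_{C^m}\leq C_m|f^n_*v|$. The section $f_*^{-1}p_{n+1}-p_n$ has vanishing $r$-jet at $f^nx$. By \eqref{eq:flat}, $f_*^{-n}p_n$ converges smoothly on compact sets to a section $\varphi$ with $\jet_x\varphi=v$, and
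\[
\|\varphi\|_{C^m(B_R(x))}\leq C_{m,R}\sup_{n\geq0}e^{-2\Lambda n}|f_*^nv|.
\]
By Oseledets' theorem the right side is at most a tempered multiple of $|v|$. The section $f^n_*\varphi$ arises in the same way from $f^n_*v$, so $\deg\varphi\leq\kappa$.

(2) The $1$-jets of functions and the bundle $F$ are quotients of $J$ with all exponents at most $\Lambda$. Hence $P$ maps onto them, with tempered right inverses. So for some $\rho>0$ and all $n\geq0$ there are elements of $P^0$ on $W(f^nx)$, vanishing at $f^nx$ and of norm $e^{o(n)}$, which form a $2$-bi-Lipschitz chart on the ball of radius $\rho_n=\rho e^{-\theta n/2}$ about $f^nx$. We may also assume that $P^1$ spans $F$ over this ball. Every compact subset of $W(x)$ is eventually mapped into these balls. This proves everything except properness.

For $z$ far from $x$, let $n$ be the first time at which $d(f^nz,f^nx)\leq\rho_n$. Then $n\to\infty$ as $z\to\infty$, and $d(f^nz,f^nx)\geq\rho_n/C$. Pull the chart functions back by $f^n$. Their jets at $x$ have norm at most $e^{-\theta n+o(n)}$, while one of them has size at least $\rho_n/C'$ at $z$. Thus $|\ev(z)|\to\infty$.
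\end{proof}

The Oseledets splitting at $x$ splits the filtration of $P$, and so defines an isomorphism $\sigma_x:\gr P\to P$. For typical $x,y$ in one leaf put
\[
T_{xy}=\sigma_y\sigma_x^{-1}\in GL(P^0)\times GL(P^1).
\]
Then $f_*T_{xy}=T_{fx,fy}f_*$. Let $GL(P^0)$ act on $(P^0)^*$ by the inverse transpose. The summands of $P^0$ defined by $x$ are the constants, in degree $0$, and spaces of functions vanishing at $x$, in positive degrees. Therefore
\begin{equation}\label{eq:Tev}
T_{xy}\ev(x)=\ev(y).
\end{equation}
We encode the restriction of $s$ to the leaf by the closed set
\[
Z=\{(\ev(z),\psi):\ z\in W(x),\ \psi\in P^1,\ \psi(z)=s(z)\}\subset(P^0)^*\times P^1.
\]
Our goal is to prove that $T_{xy}Z=Z$.

Take a measurable partition $\xi$ subordinate to $W$, with atoms of diameter at most $1$, such that the partitions $\xi_h=f^h\xi$ increase to the partition into points \cite{LS}. Choose bases of $\gr P^0$ and $\gr P^1$ measurably, constant on atoms of $\xi$. Then
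\[
\Theta(x)=\sigma_x^{-1}Z
\]
is a measurable function with values in the closed subsets of a fixed Euclidean space. With the Fell topology these subsets form a compact metric space. Two of them are close if, within a large ball, each point of either is close to the other set. We must show that $\Theta$ is constant on the atoms of $\xi$.

\subsection{Step 2: there are few shapes over $n$ scales}
Fix $\eps>0$. Given $n$ and $x$, write $x_t=f^{t-n}x$ for $0\leq t\leq n$, so that $x_n=x$. By Egorov's theorem there is a set $\Omega$, $\nu(\Omega)>1-\eps$, on which the following hold uniformly:
\begin{itemize}
\item $\jet_x\circ\,\sigma_x$ and its inverse are bounded, $\ev$ is proper, and the maps $P^1\to F_z$ have bounded right inverses over each $B_R(x)$;
\item the neutrality estimates \eqref{eq:neutral};
\item for $0\leq t,t'\leq n$, the Oseledets projections at $x_t$ and the map $\jet_{x_t}^{-1}$ into $C^{r+1}(B_1(x_t))$ have norm at most $e^{o(n)}$, and
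\begin{equation}\label{eq:osel}
\|f_*^{t'-t}|_{J^\kappa_{x_t}}\|\leq e^{\kappa(t'-t)+o(n)}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:count}
There is $C_0$ such that, for each $\eta>0$ and all large $n$, there is a measurable partition $\cC$ with at most $e^{C_0\eta n}$ elements and the following property. If $n/3\leq h\leq2n/3$ and $x,y\in\Omega\cap f^h\Omega$ lie in one atom of $\cC\vee\xi_h$, then
\[
\operatorname{dist}\big(\Theta(f^{-h}x),\Theta(f^{-h}y)\big)<\eps.
\]
\end{lemma}

\begin{proof}
Call a quantity \emph{moderate} if it is at most $e^{o(n)}$, and \emph{negligible} if it is $O(e^{-\beta n})$ for some $\beta>0$, which may depend on $\eta$. All such bounds will be uniform on $\Omega$. Put $\delta=e^{-\eta n}$.

\smallskip\noindent\emph{Comparison with a reference orbit.}
For nearby points $z,z'$ let $I_{zz'}$ be the following local isomorphism from $\hat F|_{W(z)}$ to $\hat F|_{W(z')}$. In a chart, write both local leaves as graphs over $E^i(z)$. Identify them by the translation of the parameter that takes $z$ to $z'$, and identify fibers by orthogonal projection. These maps and their inverses are bounded in every $C^m$. By H\"older continuity and interpolation, if $d(z,z')$ is negligible, then $I_{zz'}$ takes $s$ to $s$ with negligible $C^0$ error, and $I_{fz,fz'}\circ f$ is negligibly close to $f\circ I_{zz'}$ in $C^r$.

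Partition $M$ into $O(\delta^{-\dim M})$ cells of diameter at most $\delta$, and mark a point in each. For $x\in\Omega$ let $q$ be the marked point of the cell containing $x_0$. Let $p$ be the intersection of the local unstable manifold of $x_0$ with the center-stable plaque at $q$, taken from a locally invariant plaque family for $f$ \cite[Theorem 5.5]{HPS}. No integrability is needed for this. Since $Df^t|_{E^s_b\oplus E^c}$ grows subexponentially, $d(f^tp,f^tq)\leq\delta e^{o(n)}$ for $0\leq t\leq n$.

The points $x_t$ and $f^tp$ lie in one leaf of $W^u_b$, at distance $e^{O(n)}$. Let $a_n\in\ZZ^k$ be at bounded distance from $-Lnw$. By \eqref{eq:TNS}, for a large constant $L$ the points $\al(a_n)x_t$ and $\al(a_n)f^tp$ are $e^{-n}$-close for all $t\leq n$. Define
\[
g^x_t=I_{f^tp,\,f^tq}\circ\al(-a_n)\circ I_{\al(a_n)x_t,\,\al(a_n)f^tp}\circ\al(a_n).
\]
This is a local isomorphism from $\hat F|_{W(x_t)}$ to $\hat F|_{W(f^tq)}$ taking $x_t$ to $f^tq$.

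Write $a_n$ as a sum of $O(n)$ bounded steps whose partial sums stay at bounded distance from the segment $[0,-Lnw]$. Over any string of consecutive steps, the derivative on $E^i$ is moderate by Lemma \ref{lem:growth}, and the action on $F$ is moderate by \eqref{eq:neutral}. A derivative of fixed order of $\al(\pm a_n)$ is a sum of polynomially many terms, each a product of boundedly many such factors and bounded ones. Consequently $g^x_t$ and its inverse are defined on balls of radius $e^{-o(n)}$ and have moderate $C^{r+1}$ norms. They take $s$ to $s$ with negligible error. Since $f$ commutes with $\al(a_n)$, the induced maps on jets $G^x_t:J_{x_t}\to J_{f^tq}$ satisfy:
\begin{equation}\label{eq:G}
(G^x_t)^{\pm1}\text{ is moderate},\qquad G^x_{t+1}f_*-f_*G^x_t\text{ is negligible}.
\end{equation}

Let $\cC$ record, for $x\in\Omega$, the point $q$ and the linear map
\[
G^x_n\circ\jet_x\circ\,\sigma_x:\gr P\to J_{f^nq}
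\]
to precision $\delta$. The complement of $\Omega$ is one more element. The map has moderate norm, so $\cC$ has at most $e^{C_0\eta n}$ elements, where $C_0$ depends only on dimensions.

\smallskip\noindent\emph{The linear estimate.}
Let $x,y$ be as in the statement. On $\bigoplus_{\kappa\leq\Lambda}J^\kappa_{x_t}$ put
\[
D_t=(G^y_t)^{-1}G^x_t-\jet_{y_t}\circ\,T_{x_ty_t}\circ\jet_{x_t}^{-1}.
\]
The second term preserves Oseledets spaces, is exactly equivariant, and is bounded for $t=n$. By \eqref{eq:osel} it is moderate for all $t$. With \eqref{eq:G} we see that $D_t$ is moderate and $D_{t+1}f_*-f_*D_t$ is negligible. By the definition of $\cC$, $D_n$ is negligible.

Consider the block of $D_t$ from $J^\kappa_{x_t}$ to $J^{\kappa'}_{y_t}$. If $\kappa'\geq\kappa$, solve the recursion backwards from $t=n$. Going back $u$ steps multiplies norms by at most $e^{(\kappa-\kappa')u+o(n)}$, so the block is negligible for all $t$. If $\kappa'<\kappa$, solve forwards from $t=0$. The initial term contributes at most $e^{(\kappa'-\kappa)t+o(n)}$, and the errors contribute a negligible amount. Hence there is $\beta>0$ with
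\begin{equation}\label{eq:D}
\|D_t\|\leq e^{-\beta n}\qquad\text{for }n/3\leq t\leq n\text{ and }n\text{ large}.
\end{equation}

\smallskip\noindent\emph{From jets to the set $Z$.}
Put $t=n-h$, so that $x_t,y_t\in\Omega$ lie in one atom of $\xi$, and put $T=T_{x_ty_t}$. Let $u=\lfloor\beta'n\rfloor$, where $0<\beta'<\min(1/3,\beta/(2\Lambda))$, and let
\[
g=(g^y_{t+u})^{-1}\circ g^x_{t+u}.
\]
Fix $R$, and take $z\in B_R(x_t)$ and $\varphi\in P$ with $|\jet_{x_t}\varphi|\leq R$. The point $f^uz$ is within $O(e^{-\theta u})$ of $x_{t+u}$, so it lies in the domain of $g$. Put $z'=f^{-u}gf^uz$.

The section $g_*f^u_*\varphi-f^u_*T\varphi$ has $C^{r+1}$ norm at most $e^{\Lambda u+o(n)}$ near $y_{t+u}$. By \eqref{eq:D}, its $r$-jet at $y_{t+u}$ has norm at most $e^{\Lambda u-\beta n+o(n)}$. Evaluate it at $gf^uz$ by Taylor's formula and pull back by $f^u$. The result is at most
\[
e^{2\Lambda u+o(n)}\big(e^{-\beta n}+e^{-(r+1)\theta u}\big),
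\]
which is negligible. For $\varphi\in P^0$ this says that $(T\varphi)(z')-\varphi(z)$ is negligible. For $\varphi\in P^1$ with $\varphi(z)=s(z)$ it says that $(T\varphi)(z')-s(z')$ is negligible, because $f$ preserves $s$ and $g$ nearly does. Here we have decreased $\beta$ beforehand so that it also bounds the error in $g_*s-s$.

So $\ev(z')$ is negligibly close to $T\ev(z)$. By properness $z'$ stays within bounded distance of $y_t$, and a negligible change of $T\varphi$ makes its value at $z'$ equal to $s(z')$. Thus $T$ maps each bounded part of $Z$ to within negligible distance of $Z$. The same holds with $x$ and $y$ exchanged. As $T=\sigma_{y_t}\sigma_{x_t}^{-1}$, the sets $\Theta(x_t)$ and $\Theta(y_t)$ are $\eps$-close for large $n$.
\end{proof}

\subsection{Step 3: the entropy argument}
\begin{lemma}\label{lem:entropy}
$\Theta$ is almost everywhere constant on the atoms of $\xi$.
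\end{lemma}
\begin{proof}
Let $\phi$ be the composition of $\Theta$ with a $1$-Lipschitz function bounded by $1$. It suffices to show that $V=\int\operatorname{Var}(\phi\,|\,\xi)\,d\nu$ vanishes. Given $\eps$, choose $K$ and a $\xi_K$-measurable $\phi'$ with $|\phi'|\leq1$ and $\|\phi-\phi'\|_{L^1}<\eps$. Choose $\eta$ with $KC_0\eta<\eps^2$, and take $\cC$ from Lemma \ref{lem:count}. The conditional mutual informations
\[
\mathcal I_h=I(\cC;\xi_{h+K}\,|\,\xi_h)=H(\cC\,|\,\xi_h)-H(\cC\,|\,\xi_{h+K})\geq0
\]
telescope, so $\sum_{h\geq0}\mathcal I_h\leq KH(\cC)\leq\eps^2n$. Hence $\mathcal I_h\leq4\eps^2$ for some $h\in[n/3,2n/3]$.

The function $\phi\circ f^{-h}$ is $\eps$-close in $L^1$ to the $\xi_{h+K}$-measurable function $\phi'\circ f^{-h}$. By Lemma \ref{lem:count} it is also $O(\eps)$-close to a $(\cC\vee\xi_h)$-measurable function $\phi''$ with $|\phi''|\leq1$. Using invariance of $\nu$ and then Pinsker's inequality,
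\[
V\leq\int\operatorname{Cov}(\phi'\circ f^{-h},\phi''\,|\,\xi_h)\,d\nu+O(\eps)\leq\sqrt{2\mathcal I_h}+O(\eps)=O(\eps).\qedhere
\]
\end{proof}

\subsection{Step 4: proof of Proposition \ref{prop:main}}
For a typical $x$, let $G$ be the stabilizer of $Z$ in $GL(P^0)\times GL(P^1)$. It is a closed subgroup, hence a Lie group. It preserves the projection $\ev(W(x))$ of $Z$, and so acts smoothly on $W(x)$. By Lemma \ref{lem:entropy} and \eqref{eq:Tev}, the orbit $Gx$ contains almost every point of $\xi(x)$. It therefore has positive Lebesgue measure in the leaf, and is open.

Choose $\psi\in P^1$ with $\psi(x)=s(x)$. Invariance of $Z$ gives $s(gx)=(g\psi)(gx)$ for $g\in G$. Using a smooth local section of $g\mapsto gx$, we conclude that $s$ is $C^\infty$ near $x$ in $W(x)$. Finally, the forward orbit of a.e.\ $x$ returns infinitely often to a set on which this neighborhood has a definite size. Pulling back shows that $s$ is smooth on all of $W(x)$.\qed

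\section{Proof of Theorem \ref{main:center}}\label{sec:center}

\subsection{Smoothness along coarse Lyapunov foliations}
Fix $i$. By Lemma \ref{lem:wall}, the bundles $E^c\oplus E^i$ and $E=E^s_w\oplus E^u_w\oplus E^i$ are uniformly smooth along $W^i$. The projection onto $E^c$ along $E^i$ is a H\"older invariant section of $\End(E^c\oplus E^i)$, all of whose exponents are multiples of $\chi_i$. By Proposition \ref{prop:main} and Lemma \ref{lem:uniform}, $E^c$ is uniformly smooth along $W^i$.

\subsection{Integrability of the center}
Let $a$ be regular. Approximate $E^c\oplus E^u_a$ by a smooth distribution and iterate it under $\al(a)$. The iterates converge uniformly to $E^c\oplus E^u_a$. Their first derivatives in the direction of $E^c$ obey an affine recursion. Its linear part is a contraction, because the splitting is dominated and $D\al(-na)|_{E^c}$ grows subexponentially. So these derivatives converge uniformly too. The same applies to $E^c\oplus E^s_a$. Therefore $E^c$ has a continuous derivative along $C^1$ curves tangent to $E^c$.

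It follows that $E^c$ is $C^1$. Indeed, represent it in a chart by a function $s$, and let $A_x$ be the linear map assembled from the derivatives of $s$ along $E^c,E^1,\dots,E^\ell$ at $x$. Given $y$ near $x$, split the constant vector field $y-x$ into its $\ell+1$ components. Starting from $x$, follow an integral curve of each in turn for unit time; such curves exist by Peano's theorem. We arrive at a point $y_1$ with
\[
|y-y_1|=o(|y-x|),\qquad s(y_1)-s(x)=A_x(y-x)+o(|y-x|),
\]
uniformly in $x$. Repeating from $y_1$ and summing gives $s(y)-s(y_1)=O(|y-y_1|)$. So $s$ has the continuous derivative $A$.

The Frobenius tensor $\wedge^2E^c\to TM/E^c$ is now continuous and invariant. It vanishes by Lemmas \ref{lem:exp} and \ref{lem:res}. Hence $E^c$ is tangent to a $C^1$ foliation $W^c$. A partially hyperbolic diffeomorphism with a $C^1$ center foliation is dynamically coherent \cite[Section 2]{PS}. Thus for regular $a$ there are invariant foliations $W^{cs}_a$ and $W^{cu}_a$ tangent to $E^c\oplus E^s_a$ and $E^c\oplus E^u_a$. The center grows subexponentially, so $\al(a)$ is $r$-normally hyperbolic for every $r$, and the leaves of $W^c$, $W^{cs}_a$, $W^{cu}_a$ are uniformly $C^\infty$ \cite{HPS,PSW}.

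\subsection{Smoothness on $M$}
\begin{lemma}\label{lem:journe}
A continuous section of a smooth bundle which is uniformly smooth along $W^c$ and along every $W^i$ is $C^\infty$.
\end{lemma}
\begin{proof}
By Section \ref{sub:fol} it is uniformly smooth along $W^s_a$ and $W^u_a$. Apply Journ\'e's theorem first to $W^c$ and $W^s_a$ inside $W^{cs}_a$, and then to $W^{cs}_a$ and $W^u_a$.
\end{proof}

Along $W^c$, condition \eqref{eq:section} holds for every $r$ for a large power of any fiber contraction. So the bundles of any dominated splitting of an element of $\al$ are uniformly smooth along $W^c$, and so are their intersections of constant rank. This includes $E^c$, the $E^i$ and $E$. By Lemma \ref{lem:journe}, $E^c$ and $E$ are $C^\infty$. Two exponents on $E$ never sum to zero, so the Frobenius tensor $\wedge^2E\to TM/E$ vanishes by Lemma \ref{lem:res}.\qed

\section{Proof of Theorem \ref{main:product}}\label{sec:product}

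We first show that each of the three conditions yields a smooth Oseledets splitting.

\begin{prop}\label{prop:blocks}
Assume (A), (B) or (C). Then each $E^i$ is a direct sum of $C^\infty$ invariant subbundles, called \emph{blocks}, such that every ergodic invariant measure has a single exponent on each block, and different exponents on different blocks.
\end{prop}

\subsection{Proof of Proposition \ref{prop:blocks} under (B) or (C)}
By Theorem \ref{main:center}, $W^c$ is a smooth foliation. Its linear holonomy acts on $TM/E^c\cong E$ and is equivariant under $\al$. If $\gamma$ is a center path of length at most $1$, then
\begin{equation}\label{eq:hol}
\text{the linear holonomy along }\al(a)\gamma\text{ has norm at most }e^{o(|a|)}.
\end{equation}
Under (B) this holds because $\al(a)\gamma$ has length $o(|a|)$. Under (C) all linear holonomies are uniformly bounded, by Reeb stability. From \eqref{eq:hol} we see that the holonomy takes exponentially contracted vectors to exponentially contracted vectors. So it preserves each $E^s_a$, and hence each $E^i$.

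Fix $i$, and let $f=\al(b)$ with $b$ regular and $\chi_i(b)<0$. For $1\leq p\leq\dim E^i$ put
\[
\phi_n(x)=\log\|\wedge^pDf^n|_{E^i(x)}\|.
\]
For a large constant $K$, compare the values of $\phi_n\circ f^{Kn}$ at the ends of a path of length at most $1$.
\begin{itemize}
\item For a path in $W^i$ they differ by $O(1)$, because $f^{Kn}$ brings the ends exponentially close, at a rate as large as we wish.
\item For a path in $W^j$, $j\neq i$, they differ by $o(n)$ by Lemma \ref{lem:compare}.
\item For a path in $W^c$ they differ by $o(n)$ by \eqref{eq:hol}.
\end{itemize}
Any two points of $M$ are joined by a bounded number of such paths. Since $f^{Kn}$ is onto, the oscillation of $\phi_n$ on $M$ is $o(n)$. The sequence $\max\phi_n$ is subadditive, so $\phi_n/n$ converges uniformly to a constant.

Hence every singular value of $Df^n|_{E^i}$ has a uniform exponential rate. By the theorem of Bochi and Gourmelon \cite{BG}, a uniform exponential gap between consecutive singular values gives a dominated splitting. So $E^i$ splits into continuous bundles, one for each rate. They are H\"older, being dominated, and $\al$-invariant by uniqueness. By Lemma \ref{lem:exp} each carries one exponent, the same for all measures. These are the blocks.

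Fix $j$. Group the blocks of all the $E^i$, together with $E^c$, according to the restriction of their exponent to $\ker\chi_j$. By Lemma \ref{lem:wall}, applied with a generic $w\in\ker\chi_j$, the sum $F_0$ of each group is uniformly smooth along $W^j$. All exponents of $\End(F_0)$ are multiples of $\chi_j$. Proposition \ref{prop:main} and Lemma \ref{lem:uniform}, applied to the projections onto the blocks, show that the blocks are uniformly smooth along $W^j$. They are uniformly smooth along $W^c$ because they belong to a dominated splitting. By Lemma \ref{lem:journe} they are $C^\infty$.\qed

\subsection{Proof of Proposition \ref{prop:blocks} under (A)}\label{sub:A}
Now the blocks are the $E^j$ themselves. By Lemma \ref{lem:journe} it is enough to show that $E^j$ is uniformly smooth along $W^i$ for $i\neq j$. Let $I$ be the set of $l$ such that $\chi_l$ lies in the closed cone spanned by $\chi_i$ and $\chi_j$. It is admissible by Farkas' lemma. We argue by induction on $|I|$.

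Choose $w\in\ker\chi_i$, on no other wall, with $\chi_j(w)<0$. The bundle $H=E^{I\setminus\{i\}}=E^I\cap E^s_w$ is uniformly smooth along $W^i$. This settles the case $|I|=2$. By induction, each $E^l$ with $l\in I\setminus\{i,j\}$ is uniformly smooth along $W^i$. Fix such an $l$ and put
\[
Q=H/E^{I\setminus\{i,j\}},\qquad H_l=H/E^{I\setminus\{i,j,l\}}.
\]
Let $F$ be the bundle of linear maps $Q\to H_l$ whose composition with the projection $H_l\to Q$ is scalar. It is uniformly smooth along $W^i$. The inclusion $Q\cong E^j\to H_l$ is a H\"older invariant section $s$ of $F$. It suffices to prove, for each $l$, that $s$ is uniformly smooth along $W^i$. By Lemma \ref{lem:uniform} we need only consider the leaf of a $\mu$-typical point $x$.

We have $F=\RR s\oplus F'$, where $F'\cong\Hom(E^j,E^l)$ is uniformly smooth along $W^i$. By (A), $F'$ has a single exponent $\kappa$ at $x$. By Lemma \ref{lem:growth}, the logarithms of all singular values of $\al(a)|_{F'}$ agree up to $o(|a|)$ with the normalized logarithm of the determinant, which is an additive cocycle. The ergodic theorem then gives
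\begin{equation}\label{eq:kappa}
\log\|\al(a)|_{F'_z}\|=\kappa(a)+o(n)
\end{equation}
for $z=\al(a')x$ and $|a|,|a'|\leq Ln$. By Lemma \ref{lem:compare}, \eqref{eq:kappa} remains true if we move $z$ along boundedly many paths of length $e^{O(n)}$ in foliations $W^m$ with $m\neq j,l$. This covers paths in $W^i$. It also covers paths in the foliation tangent to $E^u_w$, because $\chi_j(w)$ and $\chi_l(w)$ are negative.

If $\kappa$ is a multiple of $\chi_i$, it follows that $x$ is neutral for $F$, and Proposition \ref{prop:main} applies. Otherwise choose a regular $a$ with $\chi_i(a)<0<\kappa(a)$. Let $s_0$ be a section of $F$, uniformly smooth along $W^i$, such that $s-s_0$ lies in $F'$. By \eqref{eq:kappa}, on $W^i(x)$ we have
\[
s=s_0+\sum_{n\geq0}\al(-na)_*\big(\al(-a)_*s_0-s_0\big).
\]
Since $\al(a)$ contracts $W^i$, the chain rule and \eqref{eq:kappa} bound each $C^m$ norm of the $n$-th term, on compact sets, by $e^{-n\kappa(a)+o(n)}$. So $s$ is smooth on $W^i(x)$ in this case too.\qed

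\subsection{An invariant flat connection}
Let $B$ and $B'\subset E^j$ be blocks. The partial connections on $B$ in the direction of $B'$ are the sections of a smooth affine bundle modelled on $(B')^*\otimes\End(B)$. The exponents of the latter bundle are negative multiples of $\chi_j$, bounded away from zero. By Lemma \ref{lem:growth}, a large multiple of any $a$ with $\chi_j(a)>0$ contracts its fibers. So there is a unique continuous section fixed by such an element, and by uniqueness it is $\al$-invariant.

For this section, \eqref{eq:section} can be met for every $r$. Along $W^j$ and $W^c$ use any such $a$. Along $W^m$, $m\neq j$, use an $a$ whose direction is close to that of a vector in $\ker\chi_m$ where $\chi_j>0$. By Lemma \ref{lem:journe} the partial connection is $C^\infty$.

In the center direction, use the Bott connection of $W^c$ on $E\cong TM/E^c$. It preserves the blocks, since its off-diagonal parts are invariant tensors that vanish by Lemma \ref{lem:res}. Altogether we obtain a smooth invariant connection $\nabla$ on $E$ preserving all blocks.

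The curvature $R(X,X')$ maps each block to itself. By Lemma \ref{lem:res} it vanishes unless the exponents of $X$ and $X'$ sum to zero. By the TNS condition this forces $X,X'\in E^c$, and the Bott connection is flat along center leaves. Hence $\nabla$ is flat.

\subsection{The nilpotent group}
Trivialize $E$ over $\widetilde M$ by $\nabla$-parallel vector fields $X_v$, where $v$ ranges over a vector space $\mathfrak n$. This space is a direct sum of subspaces corresponding to the blocks. The projection onto $E$ along $E^c$ becomes an $\mathfrak n$-valued $1$-form $\omega$. By the definition of the Bott connection,
\begin{equation}\label{eq:basic}
\iota_X\omega=0,\qquad\iota_Xd\omega=0\qquad\text{for }X\in E^c.
\end{equation}
Since $E$ is integrable, in a basis adapted to the blocks we can write
\[
[X_p,X_q]=\sum_uc^u_{pq}X_u.
\]
By \eqref{eq:basic} the functions $c^u_{pq}$ are constant along $W^c$. Up to sign, $c^u_{pq}$ and $X_tc^u_{pq}$ are components of invariant tensors on $M$, namely the covariant exterior derivative of the projection and its covariant derivative along $E$. Let $\kappa_p$ denote the exponent of $X_p$ at a typical point. By Lemma \ref{lem:res}, at such a point
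\[
c^u_{pq}\neq0\ \Rightarrow\ \kappa_u=\kappa_p+\kappa_q,\qquad
X_tc^u_{pq}\neq0\ \Rightarrow\ \kappa_u=\kappa_p+\kappa_q+\kappa_t.
\]
As $\kappa_t\neq0$, we get $X_t\big((c^u_{pq})^2\big)=0$ almost everywhere, hence everywhere. So the $c^u_{pq}$ are constants and $\mathfrak n$ is a Lie algebra. For regular $a$, the map $X_p\mapsto\kappa_p(a)X_p$ is an invertible derivation of $\mathfrak n$. By Jacobson's theorem \cite{Ja}, $\mathfrak n$ is nilpotent. Let $N$ be the corresponding simply connected group.

A parallel field $X$ tangent to some $E^i$ is complete. Indeed, along an integral curve of a parallel field we have $|\frac d{dt}\log\|X\||\leq C\|X\|$, with $C$ depending only on $\nabla$. So the curve through $x$ exists for time at least $1/(C\|X(x)\|)$ in both directions. Lifts of the action take parallel fields to parallel fields, and can make $\|X(x)\|$ arbitrarily small.

By Palais' theorem \cite{Pa}, a finite dimensional Lie algebra generated by complete vector fields integrates to a group action. So the fields $X_v$ generate a smooth right action of $N$ on $\widetilde M$, whose orbits are the leaves of $E$.

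By \eqref{eq:basic} and the constancy of the $c^u_{pq}$, we have $d\omega+\frac12[\omega,\omega]=0$. Hence $\omega$ is the pull-back of the left Maurer--Cartan form by a smooth map $D:\widetilde M\to N$. This map satisfies $D(x\cdot n)=D(x)n$, and its fibers are tangent to $E^c$. Put $Y=D^{-1}(e)$. Then
\[
N\times Y\to\widetilde M,\qquad(n,y)\mapsto y\cdot n,
\]
is a diffeomorphism satisfying (1).

Let $g$ be a deck transformation or a lift of some $\al(a)$. It preserves $E$ and $E^c$, so it is a product map. It preserves $\nabla$, so $g^*\omega=A\omega$ for a constant automorphism $A$ of $\mathfrak n$. Thus its first component is affine. This proves (2).\qed

\section{Proof of Theorems \ref{main:intro}, \ref{main:compact} and \ref{main:anosov}}\label{sec:rest}

\subsection{Proof of Theorem \ref{main:intro}}
The first assertion is part of Theorem \ref{main:center}. The three hypotheses of the second imply (A), (B) and (C) respectively, so Theorem \ref{main:product} applies.\qed

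\subsection{Proof of Theorem \ref{main:compact}}
Let $\bar\Gamma$ be the image of $\pi_1(M)$ in $\Aff(N)$. The space of center leaves is $\bar\Gamma\backslash N$. Affine maps are determined by their germs, so the point stabilizers in $\bar\Gamma$ are the holonomy groups of the leaves. By (C) and Reeb stability, $\bar\Gamma$ acts properly discontinuously and cocompactly on $N$.

The group $\bar\Gamma$ is finitely generated and linear, so by Selberg's lemma it has a torsion free characteristic subgroup $\bar\Gamma'$ of finite index. The corresponding finite cover $M'$ of $M$ fibers smoothly over the closed manifold $\bar\Gamma'\backslash N$, and the fibers are the center leaves. The lifts to $M'$ of the elements of $\ZZ^k$ form an extension of $\ZZ^k$ by a finite group. So a finite index subgroup of $\ZZ^k$ acts on $M'$.

A regular element of this subgroup induces a volume preserving Anosov diffeomorphism of the base, with smooth stable and unstable distributions and a smooth invariant connection. By the theorem of Benoist and Labourie \cite{BL}, such a diffeomorphism is smoothly conjugate to an affine automorphism of an infranilmanifold. The other elements commute with it, so they are affine as well \cite{Wa}. It remains to pass to the nilmanifold cover, and to a further subgroup of finite index. The product structure over $N$ is that of Theorem \ref{main:product}.\qed

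\subsection{Proof of Theorem \ref{main:anosov}}
The generators of $\RR^m$ form an invariant frame of $E^c$, so (B) holds and Theorem \ref{main:product} applies. The lifted $\RR^m$-action preserves $E$, because it commutes with the regular elements, and its orbits are the center leaves. So it is trivial on $N$, and transitive and locally free on $Y$. As $Y$ is simply connected, $Y\cong\RR^m$ with the action by translations. The deck transformations and the lifts of the remaining elements commute with $\RR^m$, so they also act on $Y$ by translations.\qed

\end{document}
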